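# Short proofs of the evaluation and centrality theorems for the quantum queer superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Molev and Zhang constructed an evaluation homomorphism $\mathrm U_q(\widehat{\mathfrak q}_n)\to \mathrm U_q(\mathfrak q_n)$ and a central series $z(u)$ for $\mathrm U_q(\widehat{\mathfrak q}_n)$. We give short proofs of both theorems, for every $n$ and every $q\neq0$. The first reduces to the fact that a rational function with no poles and a zero at infinity is zero. The second follows by taking a partial supertrace of the defining relation. This also gives closed formulas for $z(u)$ and for its image under evaluation, which those authors computed only for $n=1$.

## 1. Introduction

### Definitions

We use the conventions of [LMZ]. Indices run over $\{\pm1,\dots,\pm n\}$. Put $\bar i=0$ for $i>0$, $\bar i=1$ for $i<0$, and $s_i=(-1)^{\bar i}$. Let $\mathcal E=\operatorname{End}\mathbb C^{n|n}$, where the matrix unit $E_{ij}$ has parity $\bar i+\bar j$. Tensor products obey the sign rule, and a subscript indicates a copy of $\mathcal E$. An even matrix $[A_{ij}]$ over a superalgebra $\mathcal A$ is the element $\sum(-1)^{\bar i\bar j+\bar j}A_{ij}\otimes E_{ij}$ of $\mathcal A\otimes\mathcal E$. Set
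$$P=\sum_{i,j}s_jE_{ij}\otimes E_{ji},\qquad J=\sum_i s_iE_{i,-i},\qquad Q=PJ_1J_2,\qquad F_{ij}=E_{ij}+E_{-i,-j}.$$
Then $P^2=1$, $PX_1=X_2P$, $J^2=-1$ and $J_1J_2=-J_2J_1$.

Fix $q\in\mathbb C^\times$, and put $\varepsilon=q-q^{-1}$ and $f(x)=\varepsilon/(x-1)$. Note that $f(x)+f(x^{-1})=-\varepsilon$. The $R$-matrices of Olshanski [O] and of Jones and Nazarov [JN] are
$$S=1+\sum_j(q^{s_j}-1)F_{jj}\otimes E_{jj}+\varepsilon\sum_{i>j}s_jF_{ij}\otimes E_{ji},\tag{1}$$
$$S(u,v)=S+f(v/u)\,P+f(uv)\,Q.$$

The superalgebra $\mathrm U_q(\mathfrak q_n)$ of [O] is generated by the entries of an even upper triangular matrix $L$, subject to $L_{ii}L_{-i,-i}=1$ for all $i$ and
$$L_1L_2S=SL_2L_1.\tag{2}$$
The superalgebra $\mathrm U_q(\widehat{\mathfrak q}_n)$ of Chen and Guay [CG] is generated by the entries of even matrices $L^{(r)}$, $r\ge0$. Here $L^{(0)}$ is upper triangular, $L^{(0)}_{ii}L^{(0)}_{-i,-i}=1$ for all $i$, and $L(u)=\sum_r L^{(r)}u^{-r}$ satisfies
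$$L_1(u)L_2(v)S(u,v)=S(u,v)L_2(v)L_1(u)\tag{3}$$
after denominators are cleared. Both $L$ and $L(u)$ are invertible.

Finally, put
$$\overline L=JLJ,\qquad M=L\overline L^{\,-1},\qquad D=\sum_iq^{-2|i|}E_{ii}.$$
The supertrace and supertransposition are given by $\operatorname{str}E_{ij}=s_i\delta_{ij}$ and $E_{ij}^t=(-1)^{\bar i\bar j+\bar j}E_{ji}$.

### Results

**Theorem A** ([LMZ, Theorem 2.1]). *The assignment $\operatorname{ev}:L(u)\mapsto L+\overline Lu^{-1}$ defines a surjective homomorphism $\mathrm U_q(\widehat{\mathfrak q}_n)\to\mathrm U_q(\mathfrak q_n)$.*

**Theorem B** ([LMZ, Theorem 5.1], with the new formula (4)). *The series*
$$z(u)=1-\varepsilon q^{2n+1}\,u\,\operatorname{str}\big(DL'(u)L(u)^{-1}\big),\tag{4}$$
*where $L'(u)=dL(u)/du$, satisfies*
$$L(u)^tD\,(L(u)^{-1})^t=z(u)D.\tag{5}$$
*Its coefficients are central in $\mathrm U_q(\widehat{\mathfrak q}_n)$.*

**Theorem C** ([LMZ, Theorem 4.1], with the new formula (6)). *The elements $\operatorname{str}DM^k$, $k\geq1$, are central in $\mathrm U_q(\mathfrak q_n)$, and*
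$$\operatorname{ev}z(u)=1+\varepsilon q^{2n+1}\sum_{k\ge1}(-1)^k\operatorname{str}(DM^k)\,u^{-k}.\tag{6}$$

### Previous proofs and what is new

The only earlier proofs of Theorems A and B that I know are those in [LMZ]. Later work such as [E] quotes Theorem A from there. Central elements like those of Theorem C were first found, in a slightly different form, by Savage [S].

* **Theorem A.** The proof in [LMZ] derives seven auxiliary matrix relations, using Olshanski's representation of the Hecke–Clifford superalgebra. It then clears denominators and leaves to the reader the comparison of all coefficients of a polynomial in two variables. We compute one residue and one limit, and a symmetry does the rest. Section 2 is the whole proof and uses only the definitions.
* **Theorem B.** The proof in [LMZ] rests on two crossing symmetry lemmas, each checked on basis vectors in five cases, and on the inversion formula for $S(u,v)$ from [JN]. Our proof needs neither the case analysis nor that formula. What we need from the entries of $S$ is one triangularity observation and one telescoping sum.
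* **Formulas (4) and (6).** These are by-products. A relation such as (6) was anticipated at the end of [LMZ], where it was left open for $n>1$.

The only external result we use is that $PS$ satisfies the braid and quadratic Hecke relations [O]. It is needed for Theorems B and C only.

Several ideas are borrowed. Lemma 1 is the trigonometric form of a symmetry of the rational $R$-matrix in Nazarov's paper [N, §2], and (4) is analogous to his logarithmic derivative formula for the central series of the queer Yangian. Step 1 of Lemma 3 is the standard argument for skew-invertible $R$-matrices; see [I, §3.1], a method mentioned but not used in [LMZ]. The deduction of centrality in Theorem C from crossing symmetry follows [LMZ].

## 2. Proof of Theorem A

Let $\eta$ be the involutive automorphism $E_{ij}\mapsto E_{-i,-j}$ of the superalgebra $\mathcal E$, and let $\eta_a$ be its action on the $a$-th copy of $\mathcal E$. Since $JE_{ij}J^{-1}=s_is_jE_{-i,-j}$, the sign rule shows that $\eta_a$ acts on even elements as conjugation by $J_a$. In particular,
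$$\overline L=-\eta(L),\qquad Q=\eta_1(P)=\sum_{i,j}s_jE_{-i,-j}\otimes E_{ji}.$$

**Lemma 1.** *We have $\eta_1S=S$ and $\eta_2S(u,v)=S(u,v^{-1})$.*

*Proof.* The first identity holds because $\eta F_{ij}=F_{ij}$. For the second, apply $\eta_2$ to $P$, $Q$ and (1), and negate the summation indices. This gives $\eta_2P=-Q$, $\eta_2Q=-P$ and
$$\eta_2S=1+\sum_j(q^{-s_j}-1)F_{jj}\otimes E_{jj}-\varepsilon\sum_{i<j}s_jF_{ij}\otimes E_{ji}.$$
Thus $S-\eta_2S=\varepsilon\sum_{i,j}s_jF_{ij}\otimes E_{ji}=\varepsilon(P+Q)$. Since $-\varepsilon-f(x)=f(x^{-1})$, we obtain
$$\eta_2S(u,v)=S-\big(\varepsilon+f(uv)\big)P-\big(\varepsilon+f(v/u)\big)Q=S(u,v^{-1}).\qquad\square$$

*Proof of Theorem A.* Put $K(u)=L+\overline Lu^{-1}=L-u^{-1}\eta(L)$. Its constant term is $L$, which takes care of the conditions on $L^{(0)}$ and of surjectivity. It remains to show that
$$\Delta(v)=K_1(u)K_2(v)S(u,v)-S(u,v)K_2(v)K_1(u)$$
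is zero. Regard $\Delta$ as a vector-valued rational function of $v$ over $\mathbb C(u)$. Its only possible poles are simple poles at $v=u$, $v=u^{-1}$ and $v=0$.

The residue at $v=u$ is
$$\varepsilon u\,\big(K_1(u)K_2(u)P-PK_2(u)K_1(u)\big)=0.$$
By $\eta_1S=S$ and (2), the value at $v=\infty$ is
$$K_1(u)L_2S-SL_2K_1(u)=(1-u^{-1}\eta_1)(L_1L_2S-SL_2L_1)=0.$$
Now $\eta K(v)=-v^{-1}K(v^{-1})$, so Lemma 1 gives
$$\eta_2\Delta(v)=-v^{-1}\Delta(v^{-1}).$$
Hence regularity at $u$ implies regularity at $u^{-1}$, and vanishing at $\infty$ implies regularity at $0$. So $\Delta$ has no poles and vanishes at infinity. Therefore $\Delta=0$. $\square$

As in [LMZ], it follows that $L\mapsto L^{(0)}$ embeds $\mathrm U_q(\mathfrak q_n)$ in $\mathrm U_q(\widehat{\mathfrak q}_n)$. Indeed, after multiplying (3) by $(v-u)(uv-1)$, the coefficient of $uv^2$ is relation (2) for $L^{(0)}$. So this map is a homomorphism, and $\operatorname{ev}$ is a left inverse to it.

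## 3. The quantum supertrace

Put $T=PS$ and $C=J_1J_2$. By Lemma 1, $S$ commutes with $J_1$, so $TJ_1=J_2T$. We use Olshanski's relations [O, Theorem 5.2]:
$$T^{-1}=T-\varepsilon,\qquad T_{12}T_{23}T_{12}=T_{23}T_{12}T_{23}.\tag{7}$$

Let $\tau(X)=\operatorname{str}(DX)$, extended to a map $\mathcal A\otimes\mathcal E\to\mathcal A$ for any superalgebra $\mathcal A$. Directly from the definition,
$$\tau(1)=\tau(J)=0,\qquad \tau\circ\eta=-\tau.$$
Write $\tau_1$ for $\tau$ applied to the first copy of $\mathcal E$. Since $\tau$ is even, factors not involving that copy can be taken outside:
$$\tau_1(A_2WB_2)=A\,\tau_1(W)\,B\qquad(A,B\in\mathcal A\otimes\mathcal E).$$
Put $\kappa=q^{-2n-1}$.

**Lemma 2.**

(a) *If a linear map $\varphi$ defined on $\mathcal E$ satisfies $(\varphi\otimes\mathrm{id})(T)=0$, then $\varphi=0$.*

(b) *We have $\tau_1(T)=\tau_1(T^{-1})=\kappa$.*

*Proof.* The sign rule gives
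$$P(E_{ab}\otimes E_{cd})=(-1)^{\bar a+(\bar a+\bar b)(\bar a+\bar c)}E_{cb}\otimes E_{ad}.$$
Hence, by (1),
$$T=\sum_{i,j}s_j\,q^{s_i(\delta_{ij}+\delta_{i,-j})}E_{ij}\otimes E_{ji}+\varepsilon\sum_{k<i}\big(E_{kk}\otimes E_{ii}-s_is_kE_{k,-k}\otimes E_{-i,i}\big).$$

(a) The coefficient of $E_{ji}$ in the second factor is a nonzero multiple of $E_{ij}$, plus a combination of matrix units in rows $k<i$. So $\varphi(E_{ij})=0$ by induction on $i$.

(b) The matrix $\tau_1(T)$ is diagonal. With $a_i=q^{s_i-2|i|}$, its $i$-th entry is
$$a_i+\sum_{k<i}\varepsilon s_kq^{-2|k|}.$$
If $k'$ is the index following $k$, then $a_{k'}=q^{-s_k-2|k|}$. Thus $\varepsilon s_kq^{-2|k|}=a_k-a_{k'}$, and the entry telescopes to $a_{-n}=\kappa$. Finally, $\tau_1(T^{-1})=\tau_1(T)$ by (7) and $\tau(1)=0$. $\square$

The next lemma replaces both crossing symmetry lemmas of [LMZ].

**Lemma 3.** *For all scalars $\alpha,\beta$ and all $X\in\mathcal A\otimes\mathcal E$,*
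$$\tau_1\big((T+\alpha+\beta C)\,X_2\,(T^{-1}-\alpha+\beta C)\big)=\tau(X)\cdot1.$$

*Proof.* Elements of $\mathcal A$ commute with $T$ and $C$, so we may assume that $X$ is a homogeneous element of $\mathcal E$.

*Step 1.* Let $\varphi(X)=\tau_1(TX_2T^{-1})-\tau(X)\cdot1$. The braid relation and Lemma 2(b) give
$$(\varphi\otimes\mathrm{id})(T)=\tau_1(T_{12}T_{23}T_{12}^{-1})-\kappa=\tau_1(T_{23}^{-1}T_{12}T_{23})-\kappa=0.$$
By Lemma 2(a), $\varphi=0$. This is the case $\alpha=\beta=0$.

*Step 2.* Put $W=TX_2-X_2T^{-1}$, so that $\tau_1(W)=\kappa X-\kappa X=0$. Using $TJ_1=J_2T$ and $J_1T^{-1}=T^{-1}J_2$, the product in the lemma expands as
$$TX_2T^{-1}-\alpha W+(-1)^{|X|}\beta\,J_2WJ_2+(\alpha+\beta C)X_2(-\alpha+\beta C).$$
The map $\tau_1$ kills the two middle terms. It also kills the last, whose first tensor factors lie in the span of $1$ and $J$. Step 1 finishes the proof. $\square$

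## 4. Proof of Theorem B

We work over $\mathrm U_q(\widehat{\mathfrak q}_n)[[u^{-1},v^{-1}]][u,v]$. In this ring $uv-1$ is a unit, and $v-u$ is a central non-zero-divisor, which we invert.

Put $\alpha=f(v/u)$, $\beta=f(uv)$ and $T(u,v)=PS(u,v)$. By (7) and $f(u/v)=-\varepsilon-\alpha$,
$$T(u,v)=T+\alpha+\beta C,\qquad T(v,u)=T^{-1}-\alpha+\beta C.\tag{8}$$
In particular, $\tau_1(T(u,v))=\kappa$. Multiplying (3) by $P$ on the left gives
$$L_2(u)L_1(v)\,T(u,v)=T(u,v)\,L_2(v)L_1(u).\tag{9}$$

**Step 1: a trace identity.** Define $z(u)$ by (4). We claim that
$$\tau\big(L(u)XL(u)^{-1}\big)=z(u)\,\tau(X)\qquad\text{for all }X\in\mathcal E.\tag{10}$$
Rewrite (9) as
$$L_1(v)T(u,v)L_1(u)^{-1}=L_2(u)^{-1}T(u,v)L_2(v)$$
and apply $\tau_1$. Since $\alpha=\varepsilon u/(v-u)$ and $\tau(1)=0$, we get
$$\tau_1\big(L_1(v)(T+\beta C)L_1(u)^{-1}\big)+\varepsilon u\,\tau\Big(\frac{L(v)-L(u)}{v-u}\,L(u)^{-1}\Big)=\kappa\,L(u)^{-1}L(v).$$
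The difference quotient is a power series in $u^{-1}$ and $v^{-1}$, so we may set $v=u$:
$$\tau_1\big(L_1(u)\,(T+f(u^2)C)\,L_1(u)^{-1}\big)=\kappa z(u)=z(u)\,\tau_1\big(T+f(u^2)C\big).$$

Let $\varphi(X)=\sum_{r\ge0}\varphi_r(X)u^{-r}$ be the difference of the two sides of (10). The last identity says that $(\varphi\otimes\mathrm{id})(T+f(u^2)C)=0$. As $f(u^2)=O(u^{-2})$, the first nonzero $\varphi_r$ would satisfy $(\varphi_r\otimes\mathrm{id})(T)=0$, contrary to Lemma 2(a). This proves (10).

**Step 2: (10) is a restatement of (5).** For even matrices $A,B$ and $X\in\mathcal E$,
$$\operatorname{str}(DAXB)=\operatorname{str}(A^tDB^tX^t).$$
To check this, take $A=a\otimes A'$, $B=b\otimes B'$ and $X$ with all factors homogeneous. The supertrace is supercyclic, and $t$ is a superalgebra antiautomorphism that preserves it. Hence both sides equal $(-1)^{|X|(|a|+|b|)}ab\operatorname{str}(XB'DA')$.

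Thus (10) reads
$$\operatorname{str}\Big(\big(L(u)^tD(L(u)^{-1})^t-z(u)D\big)X^t\Big)=0\qquad\text{for all }X\in\mathcal E.$$
The supertrace form is nondegenerate, so (5) follows.

**Step 3: centrality.** Put $Y=L_2(u)L_1(v)$ and $\widetilde Y=L_2(v)L_1(u)$. Relation (9), and the same relation with $u$ and $v$ exchanged, give
$$YT(u,v)=T(u,v)\widetilde Y,\qquad T(v,u)Y^{-1}=\widetilde Y^{-1}T(v,u).$$
For $X\in\mathcal E$, the element $X_2$ commutes with $L_1(u)$. Therefore
$$Y\,T(u,v)X_2T(v,u)\,Y^{-1}=T(u,v)\,\big(L(v)XL(v)^{-1}\big)_2\,T(v,u).$$
Apply $\tau_1$, keeping (8) in mind. On the left, use (10) in the first copy of $\mathcal E$ and then Lemma 3. On the right, use Lemma 3 and then (10). The result is
$$\tau(X)\,L(u)z(v)L(u)^{-1}=\tau(X)\,z(v).$$
Take $X=E_{11}$, for which $\tau(X)\ne0$. Then the even series $z(v)$ commutes with every entry of $L(u)$, so its coefficients are central. $\square$

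## 5. Proof of Theorem C

Applying $\eta_1$ to (2) gives $\overline L_1L_2S=SL_2\overline L_1$. Multiply each side of (2) on the right by the inverse of the corresponding side of this relation. We get $M_1=SL_2M_1L_2^{-1}S^{-1}$, and hence
$$L_2M_1^kL_2^{-1}=S^{-1}M_1^kS=T^{-1}M_2^kT.$$
Apply $\tau_1$ and use Lemma 3 with $\alpha=-\varepsilon$ and $\beta=0$. This gives $L\,\tau(M^k)L^{-1}=\tau(M^k)$, so $\tau(M^k)$ is central.

For (6), note that $\eta$ exchanges $L$ and $-\overline L$. Thus $\eta(M)=M^{-1}$, and so $\tau(M^{-k})=-\tau(M^k)$. By Theorem A,
$$\operatorname{ev}\big(-uL'(u)L(u)^{-1}\big)=u^{-1}\overline L\,(L+u^{-1}\overline L)^{-1}=\sum_{k\ge1}(-1)^{k-1}M^{-k}u^{-k}.$$
Apply $\tau$ and substitute into (4) to obtain (6). $\square$

**Remark.** For $n=1$, formula (6) reads
$$\operatorname{ev}z(u)=1+(q^2-1)\sum_{k\ge1}(-1)^k\operatorname{str}(M^k)\,u^{-k}.$$
This agrees with the rational expression for $\operatorname{ev}z(u)$ in [LMZ, Example 5.4]. The last formula of that example has $1-q^2$ in place of $q^2-1$, because the supertraces displayed there have the opposite sign to $\operatorname{str}A=A_{11}-A_{-1,-1}$.
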